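\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
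\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Real spherical modules and flag varieties]{Real spherical modules and real spherical actions on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real representations of real reductive groups in which a minimal parabolic subgroup has an open orbit. We then solve the same problem for the actions of real reductive subgroups on all flag varieties of $\GL_n(\R)$, $\GL_n(\C)$, and $\GL_n(\HH)$.
\end{abstract}
\maketitle

\section{Introduction}

The ground field in this paper is $\R$. The symbol $\D$ stands for one of the algebras $\R$, $\C$, $\HH$.

Let $H$ be a connected real reductive group acting algebraically on an irreducible variety~$X$. We call $X$ \textit{spherical} if a minimal parabolic subgroup $P\subset H$ has an open orbit in~$X$. We call it \textit{absolutely spherical} if a Borel subgroup of $H_\C$ has an open orbit in $X_\C$. The second property implies the first, and the two agree when $H$ is quasi-split. It is the first property that matters in harmonic analysis on~$H$: by a theorem of Kobayashi and Oshima~\cite{KO}, it characterizes the homogeneous spaces with finite multiplicities. The spherical homogeneous spaces with reductive stabilizer were classified by Knop, Kr\"otz, Pecher, and Schlichtkrull~\cite{KKPS}. Here we treat two other basic classes of varieties.

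\begin{problem}\label{prob}
\textup{(a)} Find all spherical modules of all real reductive groups.

\textup{(b)} Given a flag variety $X=G/Q$ of a real reductive group $G$, find all connected reductive subgroups $H\subset G$ for which $X$ is spherical.
\end{problem}

We solve part (a) in general and part (b) for $G=\GL_n(\D)$; see Theorems~\ref{thm_mod} and~\ref{thm_flag} together with Proposition~\ref{prop_sat}. The closest earlier results are the following.

1) The complex spherical modules were found by Kac~\cite{Kac}, Benson and Ratcliff~\cite{BR}, and Leahy~\cite{Lea}. The complex version of (b) was solved by Avdeev and Petukhov, for $\GL_n$ in~\cite{AP1} and for the other classical groups in~\cite{AP2}.

2) If $H$ is compact modulo its center, then (a) is a question on transitive actions on spheres and their products. The case of one sphere is due to Montgomery, Samelson, and Borel; see~\cite[7.13]{Bes}.

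3) For a symmetric subgroup $H$ and a minimal parabolic subgroup $Q$, part (b) was solved by Kobayashi and Matsuki~\cite{KM}.

We begin with two principles valid for every $G$. Put $\mathcal N(G/Q)=G\fr u\subset\fr g$, where $\fr u$ is the nilradical of $\fr q$. Write $P=MAN$, let $\theta$ be the corresponding Cartan involution of $H$, and put $N^-=\theta N$.

\begin{theorem}\label{thm_gen}
Let $X,X'$ be flag varieties of $G$ and let $H\subset G$ be a connected reductive subgroup.

\textup{(a)} If $X$ is $H$-spherical and $\mathcal N(X')\subset\mathcal N(X)$, then $X'$ is $H$-spherical.

\textup{(b)} Choose a point $x\in X$ fixed by $AN^-$ and put $L=(H_x\cap\theta H_x)^0$. Then $X$ is $H$-spherical if and only if $T_xX/\fr hx$ is a spherical $L$-module.
\end{theorem}

Part (a) is the real version of \cite[Theorems~1.3 and~1.4]{AP1}. Our proof adapts the isotropy argument of Aizenbud and Gourevitch~\cite{AG}. Part (b) is the real version of a reduction due to Panyushev~\cite{Pan}, which was applied to flag varieties in~\cite{AP2}. It shows that the classification of modules decides every individual instance of Problem~\ref{prob}(b). We work out the resulting lists only for $G=\GL_n(\D)$.

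As over $\C$ (see \cite[\S\,5]{Kn}), the lists are stated for saturated groups. Over $\R$ the factors $\Sp(1)$ must be treated together with the center. Call a connected reductive group \textit{small} if all its simple factors are locally isomorphic to $\Sp(1)$, and call all other simple groups \textit{large}. Let $V$ be a vector space over $\D$ and let $H\subset\GL_\D(V)$. Write $H=H_\ell C$, where $H_\ell$ is the product of the large simple factors and $C$ is small. We say that $H$, or the $\D$-module $V$, is \textit{saturated} if, for some decomposition $V=V_1\oplus\ldots\oplus V_r$ into simple $\D$-submodules,
\[
C=C_1\times\ldots\times C_r,
\]
where $C_i$ is a maximal small subgroup of the centralizer of $H_\ell$ in $\GL_\D(V_i)$. Every $H$ lies in a saturated group $\widehat H=H_\ell\widehat C$. The passage back from $\widehat H$ to $H$ is a matter of linear algebra.

\begin{proposition}\label{prop_sat}
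Let $X$ be $V$ or a flag variety of $\GL_\D(V)$. Then $X$ is $H$-spherical if and only if it is $\widehat H$-spherical and $\fr c+\fr c_*=\widehat{\fr c}$. Here $\fr c_*$ is the projection to $\widehat{\fr c}$ of the isotropy algebra of any point in an open orbit of a minimal parabolic subgroup of $\widehat H$.
\end{proposition}

A module is \textit{indecomposable} if it is not of the form $(H_1\times H_2,V_1\oplus V_2)$ with $V_1,V_2\ne0$. Such a product is spherical exactly when both factors are. Our first main result is the following.

\begin{theorem}\label{thm_mod}
A saturated indecomposable real module is spherical if and only if it is absolutely spherical or occurs in Table~\textup{\ref{tab_mod}}.
\end{theorem}

\begin{table}[ht]
\caption{}\label{tab_mod}
\small
\begin{tabular}{|c|c|c|c|}
\hline
No. & $H$ & $V$ & Note\\ \hline
1 & $\U_n(\D)\times\GL_m(\D)$ & $\D^n\otimes_\D\D^m$ & $n\ge3$, $m\ge2$\\ \hline
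2 & $\mathsf G_2\times\GL_2(\R)$ & $\R^7\otimes\R^2$ & \\ \hline
3 & $\Spin(7)\times\GL_m(\R)$ & $\R^8\otimes\R^m$ & $m=2,3$\\ \hline
4 & $\Spin(9,1)\times\GL_2(\R)$ & $\R^{16}\otimes\R^2$ & \\ \hline
5 & $\SO^*(4)\times\GL_m(\HH)$ & $\HH^2\otimes_\HH\HH^m$ & $m\ge2$\\ \hline
6 & $\GL_2(\C)\times\GL_m(\HH)$ & $\HH^2\otimes_\HH\HH^m$ & $m\ge2$\\ \hline
7 & $\SO^*(2n)\times\GL_1(\HH)$ & $\HH^n$ & $n\ge3$\\ \hline
8 & $\Spin(p,q)\times\GL_1(\HH)$ & $\HH^4$ & $(p,q)=(6,1),(5,2)$\\ \hline
9 & $\SU(5,1)$ & $\R^{20}\subset\wedge^3\C^6$ & \\ \hline
10 & $\Spin(10,1)$, $\Spin(9,2)$, $\Spin(10,2)$ & $\R^{32}$ & \\ \hline
11 & $\SU(4)\times\GL_1(\C)$ & $\R^6\oplus\C^4$ & \\ \hline
12 & $\Spin(7)\times\GL_m(\R)$ & $(\R^7\otimes\R^m)\oplus\R^8$ & $m=1,2$\\ \hline
13 & $\Spin(8)\times\GL_m(\R)$ & $(\R^8_+\otimes\R^m)\oplus\R^8_-$ & $m=2,3$\\ \hline
14 & $\GL_n(\HH)\times\GL_m(\HH)\times\GL_l(\HH)$ &
\begin{tabular}{c}$(\HH^n\otimes_\HH\HH^m)$\\ ${}\oplus(\widetilde\HH^n\otimes_\HH\HH^l)$\end{tabular} &
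\begin{tabular}{c}$n\ge2$, $m\ge l\ge1$,\\ $l=1$ or $n=2$\end{tabular}\\ \hline
\end{tabular}
\end{table}

In all tables, pairs $(H,V)$ defining the same linear group are identified, and the central scalars on the simple summands are understood. We write $\U_n(\D)$ for the compact groups $\SO(n)$, $\U(n)$, $\Sp(n)$, and $\mathsf G_2$ is compact. In row~14, $\widetilde\HH^n$ is either $\HH^n$ or its dual. No module in Table~\ref{tab_mod} is absolutely spherical.

Now let $V$ be a $\D$-module. Denote by $F_m(V)$ the variety of chains of subspaces of dimensions $1,2,\ldots,\min(m,\dim V)$. We say that $V$ is \textit{$m$-spherical} if $F_m(V)$ is spherical. We say that $V$ is of \textit{linear type} if it is the standard module of $\GL_n(\D)$, $n\ge1$, or, for $\D=\R,\C$, that of $\Sp_{2n}(\D)$ extended by the scalars. Table~\ref{tab_two}, in which $n\ge2$, lists all other saturated simple $2$-spherical modules; see Proposition~\ref{prop_two}.

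\begin{table}[ht]
\caption{}\label{tab_two}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & $\D$ & $H$ & $V$ & $m$-spherical for\\ \hline
1 & any & $\U_n(\D)$ & $\D^n$ & all $m$\\ \hline
2 & $\R$ & $\mathsf G_2$ & $\R^7$ & $m\le2$\\ \hline
3 & $\R$ & $\Spin(7)$ & $\R^8$ & $m\le3$\\ \hline
4 & $\R$ & $\Spin(9,1)$ & $\R^{16}$ & $m\le2$\\ \hline
5 & $\R$ & $\GL_n(\C)$; $\Sp_{2n}(\C)\U(1)$ & $\R^{2n}$; $\R^{4n}$ & $m\le2$\\ \hline
6 & $\R$ & $\GL_n(\HH)\Sp(1)$ & $\R^{4n}$ & $m\le2$\\ \hline
7 & $\C$ & $\GL_n(\HH)$ & $\C^{2n}$ & $m\le2$\\ \hline
8 & $\C$ & $\SL_2(\R)$ & $\C^2$ & all $m$\\ \hline
9 & $\HH$ & $\Sp(1,1)$, $\GL_2(\C)$, $\SO^*(4)$ & $\HH^2$ & all $m$\\ \hline
\end{tabular}
\end{table}

Let $n=\dim_\D V$ and let $\Fl_{\mathbf a}(V)$ be the variety of flags whose successive quotients have dimensions $\mathbf a=(a_1,\ldots,a_s)$. By Theorem~\ref{thm_gen}(a), its sphericity does not depend on the order of the $a_i$, so we assume $a_1\ge\ldots\ge a_s$. The space $\PP(V)$ is spherical exactly when $V$ is a spherical real $(H\times\GL_1(\D))$-module. It therefore remains to treat $a_1\le n-2$.

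We say that a spherical action on $\Fl_{\mathbf a}(V)$ is \textit{of complex origin} in two cases: when $\D\ne\C$ and it is absolutely spherical, and when $\D=\C$ and $H$ is a complex subgroup. These actions are described by \cite[Theorem~1.7]{AP1}. Our second main result gives all the others.

\begin{theorem}\label{thm_flag}
Let $H\subset\GL_\D(V)$ be saturated and let $a_1\le n-2$. Then $\Fl_{\mathbf a}(V)$ is spherical if and only if one of the following holds:

\textup{(1)} the action is of complex origin;

\textup{(2)} $\D=\HH$, $H=\prod\GL_{d_i}(\HH)$ is a Levi subgroup, and $\prod\GL_{d_i}(\C)$ acts spherically on $\Fl_{\mathbf a}(\C^n)$ \textup(see \cite{MWZ} or \cite[Theorem~5.5]{AP1} for the list\textup);

\textup{(3)} the action occurs in Table~\textup{\ref{tab_flag}}.
\end{theorem}

\begin{table}[ht]
\caption{}\label{tab_flag}
\small
\begin{tabular}{|c|c|c|c|}
\hline
No. & $\D$ & $H$ & $\mathbf a$\\ \hline
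\multicolumn{4}{|c|}{$V$ simple}\\ \hline
1 & any & $\U_n(\D)$ & any\\ \hline
2 & $\R$ & $\mathsf G_2$, $\Spin(9,1)$, $\GL_{n/4}(\HH)\Sp(1)$ & $a_1=n-2$\\ \hline
3 & $\R$ & $\Spin(7)$ & $a_1\ge5$\\ \hline
4 & $\C$ & $\U(p,q)$, $\GL_n(\R)$, $\GL_{n/2}(\HH)$ & $(a_1,a_2)$\\ \hline
5 & $\C$ & $\GL_{n/2}(\HH)$ & $(a_1,a_2,1)$\\ \hline
\multicolumn{4}{|c|}{$H=H_1\times H_2$, $V=V_1\oplus V_2$}\\ \hline
6 & any & $V_1$ of linear type, $V_2$ in Table~\ref{tab_two} & $(n-2,2)$\\ \hline
7 & any & $H_1=\GL(V_1)$, $V_2$ in row 1, 8, or 9 of Table~\ref{tab_two} & $(a_1,a_2)$\\ \hline
8 & $\R$ & $\GL_{n-8}(\R)\times\Spin(7)$ & $(n-3,3)$\\ \hline
9 & $\C$ & $\GL_1(\C)\times\GL_{(n-1)/2}(\HH)$ & $(a_1,a_2)$\\ \hline
\end{tabular}
\end{table}

Overlaps between the cases of Theorem~\ref{thm_flag} are allowed.

The proofs rest on a criterion for sphericity in terms of a maximal compact subgroup (Proposition~\ref{prop_K}). It implies that sphericity is preserved when the acting group is enlarged. This is not evident over $\R$, since a minimal parabolic subgroup need not lie in a minimal parabolic subgroup of a larger group. This principle reduces most tensor products to modules whose simple factors have real rank one, and there a count of weights suffices.

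In \S\,\ref{s_nil} we prove Theorem~\ref{thm_gen}(a). The general tools, including Theorem~\ref{thm_gen}(b) and Proposition~\ref{prop_sat}, are in \S\,\ref{s_tools}. In \S\,\ref{s_known} we recall the earlier classifications that we need. Theorems~\ref{thm_mod} and~\ref{thm_flag} are proved in \S\S\,\ref{s_mod} and~\ref{s_flag}.

\subsection*{Notation and conventions}
Reductive groups are identity components of groups of real points and are considered up to finite coverings. We put $K=H^\theta$ and $M=Z_K(A)$, and $H'$ is the derived subgroup of $H$. Roots and weights refer to $A$, and $\rk H=\dim A$. Thus $\dim P=\dim K+\rk H$, and sphericity of $X$ requires $\dim X\le\dim P$. Such dimension counts are over $\R$, and we discard factors acting trivially.

A module without a prefix is a real module. Every variety $X$ acted on is a product of modules and flag varieties. By Rosenlicht's theorem, $X$ is spherical exactly when all $P$-invariant rational functions are constant. In that case the union of the open $P$-orbits is dense.

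\section{Real flag varieties and nilpotent orbits}\label{s_nil}

Identify $\fr g^*$ with $\fr g$. The moment map $\mu\colon T^*X\to\fr g$ of a flag variety $X$ has image $\mathcal N(X)$, which is a finite union of nilpotent orbits. Call a semialgebraic subset of a symplectic manifold \textit{isotropic} if the symplectic form vanishes on every semialgebraic submanifold contained in it. Theorem~\ref{thm_gen}(a) follows at once from the next statement.

\begin{proposition}
The variety $X$ is $H$-spherical if and only if $O\cap\fr p^\perp$ is isotropic in $O$ for every $G$-orbit $O\subset\mathcal N(X)$.
\end{proposition}

\begin{proof}
The set $Z=\mu^{-1}(\fr p^\perp)$ is the union of the conormal bundles of the $P$-orbits. If $X$ is spherical, then these orbits are finite in number \cite[Corollary~1.3]{KZ}, so $Z$ is isotropic. If $X$ is not spherical, then $\dim Z>\dim X$, so $Z$ is not isotropic.

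The fibers of $\mu$ are isotropic. Indeed, their complexifications are projective, the symplectic form $\omega$ is exact, and holomorphic $1$-forms on a resolution of a projective variety are closed. Now let $Y\subset\mu^{-1}(O)$ be a submanifold. A local section of $G\to O$ writes the tangent vectors of $Y$ at $z$ as $\xi z+v$, with $\xi\in\fr g$ and $v$ tangent to the fiber. Since $\omega(\xi z,v)=\pm\langle d\mu(v),\xi\rangle=0$, the form $\omega|_Y$ is the pullback of the Kostant--Kirillov form. The map $Z\cap\mu^{-1}(O)\to O\cap\fr p^\perp$ is surjective and semialgebraic. Hence $Z$ is isotropic exactly when all the sets $O\cap\fr p^\perp$ are.
\end{proof}

Over any $\D$, the set $\mathcal N(\Fl_{\mathbf a}(V))$ consists of the operators $x$ such that, for each $j$, $\dim\ker x^j$ is at least the sum of the $j$ largest parts of $\mathbf a$. We obtain the following.

\begin{corollary}\label{cor_order}
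Sphericity of $\Fl_{\mathbf a}(V)$ is invariant under permutations of $\mathbf a$. Suppose that $\mathbf a,\mathbf b$ are non-increasing and $b_1+\ldots+b_j\ge a_1+\ldots+a_j$ for all $j$. If $\Fl_{\mathbf a}(V)$ is spherical, then so is $\Fl_{\mathbf b}(V)$.
\end{corollary}

\section{Tools}\label{s_tools}

\subsection{Sphericity and the maximal compact subgroup}
Replacing each module $V$ by $\PP(V\oplus\R)$, we may embed $X$ equivariantly as a closed subvariety of a real projective space. Let $R=\bigoplus R_d$ be its complex homogeneous coordinate ring. Let $\Lambda$ be the monoid of pairs $(d,\chi)$ such that $\chi$ is a weight of $R_d^{MN}$, and let $r(X)+1$ be its rank. Then $r(X)\le\rk H$. For a module, $r(V)$ is the rank of the set of weights of $\C[V]^{MN}$. Let $\coh X$ be the codimension of a generic $K$-orbit.

The equivalence of (a) and (b) below is a real version of the Vinberg--Kimelfeld criterion~\cite{VK}.

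\begin{proposition}\label{prop_K}
One has $\coh X\ge r(X)$, and the following conditions are equivalent:

\textup{(a)} $X$ is spherical;

\textup{(b)} every simple complex $H$-module with a nonzero $K$-fixed vector occurs at most once in each $R_d$;

\textup{(c)} $\coh X=r(X)$.
\end{proposition}

\begin{proof}
By the Cartan--Helgason theorem \cite[Ch.~V, Theorem~4.1]{Hel}, a simple complex module $W$ satisfies $\dim W^K=\dim W^{MN}\le1$. If this dimension is $1$, then $W$ is determined by the weight of $W^{MN}$. So (b) says that the weight spaces of all $R_d^{MN}$ are at most one-dimensional. It follows from (a) by taking ratios.

Suppose that $f$ is a nonconstant real $P$-invariant rational function. For some $d$, the real elements $q\in R_d$ with $fq\in R_d$ form a nonzero $P$-module. Take an $AN$-eigenvector $q$ in it and put $q'=\int_M(mq)^2\,dm\ne0$. Then $q'$ and $fq'$ are independent elements of $R_{2d}^{MN}$ of equal weight. Thus (b) implies (a).

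The sum $\sum_{d\le t}\dim R_d^{MN}=\sum_{d\le t}\dim R_d^K$ grows like $t^{\coh X+1}$, and the number of elements of $\Lambda$ with $d\le t$ grows like $t^{r(X)+1}$. This proves the inequality and shows that (b) implies (c). If $f$ as above exists, then the transcendence degree of $R^{MN}$ is at least $r(X)+2$, and (c) fails.
\end{proof}

\begin{corollary}[enlargement]\label{cor_enl}
Let $H\subset H_1$ be reductive groups acting on $X$. If $X$ is $H$-spherical, then it is $H_1$-spherical.
\end{corollary}

\begin{proof}
Choose $K\subset K_1$. A simple $H_1$-module with a $K_1$-fixed vector contains a simple $H$-module with a $K$-fixed vector. Now apply condition (b).
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop_sat}}]
Let $P_\ell$ be a minimal parabolic subgroup of $H_\ell$. The minimal parabolic subgroups of $H$ and $\widehat H$ are $P_\ell C$ and $P_\ell\widehat C$. The first has an open orbit inside an open orbit of the second exactly when $C$ has an open orbit in $\widehat C/C_*$. As $\widehat C$ is the product of a compact group and a split torus, this means $\fr c+\fr c_*=\widehat{\fr c}$.
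\end{proof}

\subsection{Slices}
The next proposition contains Theorem~\ref{thm_gen}(b). For modules it is a real version of Knop's algorithm~\cite{Kn}.

\begin{proposition}\label{prop_slice}
Let either $X$ be a flag variety and $x$ an $AN^-$-fixed point, or $X$ be a module and $x\ne0$ a lowest weight vector of a simple submodule. Put $L=(H_x\cap\theta H_x)^0$. Then $X$ is spherical if and only if the \emph{slice} $T_xX/\fr hx$ is a spherical $L$-module.
\end{proposition}

\begin{proof}
In both cases $\fr h_x=\fr n^-\oplus\fr m_x\oplus\fr a_x\oplus\fr n_x$. Hence $\fr hx=\fr px$, the group $L$ is reductive, and $\fr p_x$ is a minimal parabolic subalgebra of $\fr l$. There is an $L$-equivariant open embedding $T_xX\to X$ with $0\mapsto x$. It is a translation in the case of a module. In the case of a flag variety it is given by the exponential map of an $L$-stable opposite nilradical. Let $E$ be an $L$-stable complement to $\fr hx$. The $P$-equivariant map $P\times_{P_x^0}E\to X$ is a local diffeomorphism at $[1,0]$. Open orbits are dense whenever they exist, so $P$ has one in $X$ exactly when $P_x^0$ has one in $E$.
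\end{proof}

Let $x$ be a lowest weight vector of weight $\lambda$. By the theory of $\fr{sl}_2$, one has $\dim\fr h_\alpha x=\dim\fr h_\alpha$ for every positive root $\alpha$ not orthogonal to $\lambda$. If no simple root is orthogonal to $\lambda$, then $L=M_x^0A_x$. The norms on the summands of an $L$-module are then semi-invariants, so that
\begin{equation}\label{count}
\text{a spherical slice has at most $\dim A_x$ simple summands.}
\end{equation}

\subsection{Truncation and doubling}
For a $\D$-module $V$ put $V^m=\Hom_\D(\D^m,V)$. Then $V$ is $m$-spherical exactly when $V^m$ is a spherical $(H\times\GL_m(\D))$-module. Also, $\Gr_m(V)$ is spherical exactly when $P\times\GL_m(\D)$ has an open orbit in $V^m$.

The existence of an open orbit passes to quotient $P$-modules. For $n'<n$, the triangular subgroup of $\GL_n(\D)$ acts on a quotient $\D^{n'}$ of $\D^n$ through the triangular subgroup of $\GL_{n'}(\D)$. Hence a standard tensor factor $\D^n$ may be replaced by $\D^{n'}$, both in a spherical module and in a module with a spherical Grassmannian. We call this \textit{truncation}.

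\begin{lemma}[doubling]\label{lem_double}
The space of complex representations of a quiver with dimension vector $d$ has a dense orbit if and only if the space with dimension vector $2d$ does.
\end{lemma}

\begin{proof}
A dense orbit exists exactly when all roots in the canonical decomposition are real~\cite{Kac2}. By \cite[Theorem~3.8]{Sch}, the canonical decomposition of $2d$ arises from that of $d$ by repeating the real and isotropic roots and doubling the other ones.
\end{proof}

A flag is encoded by an arm of a quiver, and complexifying a quaternionic representation doubles its dimension vector. Thus, for an oriented tree, the $\prod\GL_{n_i}(\HH)$-module $\bigoplus_{i\to j}\Hom_\HH(\HH^{n_i},\HH^{n_j})$ is spherical exactly when its complex analogue is. The same holds for the action of a Levi subgroup on a flag variety. This settles the Levi subgroups in Theorem~\ref{thm_flag}(2).

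\section{Earlier classifications used in the proofs}\label{s_known}

In the next two theorems everything is complex, and each simple summand carries its own group of scalars.

\begin{theorem}[\cite{Kac,BR,Lea}]\label{thm_KBRL}
The simple spherical modules are:
\begin{itemize}
\item the standard modules of $\SL_n$, $\Sp_{2n}$, and $\SO_n$, and the $\SL_n$-modules $\mathrm S^2\C^n$ and $\wedge^2\C^n$;
\item the tensor products of the standard modules for $\SL_n\times\SL_m$, and for $\Sp_{2n}\times\SL_m$ with $m\le3$ or $n=2$;
\item the modules $\C^8,\C^{16},\C^{16},\C^7,\C^{27}$ of $\Spin_7,\Spin_9,\Spin_{10},\mathsf G_2,\mathsf E_6$.
\end{itemize}
The nonsimple indecomposable spherical modules are:
\begin{itemize}
\item $(\C^n\otimes\C^m)\oplus\widetilde\C^n$ and $\wedge^2\C^n\oplus\widetilde\C^n$, where $m\ge1$ and $\widetilde\C^n$ is $\C^n$ or its dual;
\item $(W_1\otimes\C^2)\oplus(\C^2\otimes W_2)$, where $\SL_2$ acts on both summands and $W_1,W_2$ are standard modules of separate factors $\SL_m$ \textup($m\ge1$\textup) or $\Sp_{2m}$;
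\item $\C^{2n}\oplus\C^{2n}$ for $\Sp_{2n}$, and $\C^8_+\oplus\C^8_-$ for $\Spin_8$.
\end{itemize}
\end{theorem}

The following is read off from the Sato--Kimura list of reduced irreducible prehomogeneous vector spaces. The hypotheses ensure that no castling transformation lowers the dimension.

\begin{theorem}[{\cite[\S\,7]{SK}}]\label{thm_SK}
Let $W$ be a simple locally faithful module of a nontrivial semisimple group $S$. Suppose that no simple factor $\SL_m$ of $S$ acts through its standard module or the dual one.

\textup{(a)} Suppose that $S$ has an open orbit in $\PP(W)$. Then $W$ is spherical or is one of the following: $\C^{2n}\otimes\C^3$ for $\Sp_{2n}\times\SO_3$; $\mathrm S^3\C^2$; $\wedge^3\C^n$ with $n=6,7,8$; $\wedge^3_0\C^6$ for $\Sp_6$; a \textup(half-\textup)spin module of $\Spin_n$ with $n=11,12,14$; $\C^{56}$ for $\mathsf E_7$.

\textup{(b)} Suppose that $\dim W\ge4$ and $S$ has an open orbit in $\Gr_2(W)$. Then $W$ is one of the following: the standard module of $\Sp_{2n}$ or $\SO_n$; $\mathrm S^2\C^3$; $\wedge^2\C^6$; $\wedge^2\C^{2n+1}$; the module $\C^8,\C^{16},\C^7,\C^{27}$ of $\Spin_7,\Spin_{10},\mathsf G_2,\mathsf E_6$.
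\end{theorem}

The compact connected linear groups transitive on a sphere are $\SO(n)$, $\U(n)$, $\SU(n)$, $\Sp(n)$, $\Sp(n)\U(1)$, $\Sp(n)\Sp(1)$, $\mathsf G_2$, $\Spin(7)$, and $\Spin(9)$; see \cite[7.13]{Bes}. We use the following standard consequences of this list and of the isotropy representations.

(T1) Among the saturated simple $\D$-modules of dimension at least $2$ with $H'$ compact, transitivity on $F_2(V)$ holds only for $\U_n(\D)$, $\mathsf G_2$, and $\Spin(7)$. The same is true for $\Gr_2(V)$ when $\dim V\ge4$.

(T2) The group $\mathsf G_2$ is not transitive on $\Gr_3(\R^7)$. The group $\Spin(7)$ is transitive on $F_3(\R^8)$ and on $S^6\times S^7$, but not on $\Gr_4(\R^8)$.

Finally, a (half-)spin module of $\Spin(p,q)$ is of real type for $p-q\equiv0,\pm1\pmod 8$, of complex type for $p-q\equiv\pm2$, and of quaternionic type otherwise.

\section{Proof of Theorem~\ref{thm_mod}}\label{s_mod}

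\subsection{Modules of simple groups}
Let $F$ be a large simple group and $U$ a nontrivial simple $F$-module. We regard $U$ as a vector space over $\D(U)=\End_FU$ and form $\PP(U)$ over this algebra. We call $U$ \textit{basic} if $\PP(U)$ is $F$-spherical.

\begin{proposition}\label{prop_basic}
The basic modules are as follows.

\textup{(a)} $\D(U)=\R$: rows \textup{9} and \textup{10} of Table~\textup{\ref{tab_mod}}, and the real forms of simple spherical modules. Among the latter, $F$ fails to be quasi-split only for $\SO(p,q)$ on $\R^{p+q}$; $\SL_n(\HH)$ on Hermitian or skew-Hermitian matrices; $\mathsf G_2$ on $\R^7$; $\Spin(7)$ on $\R^8$; $\Spin(9)$, $\Spin(8,1)$, $\Spin(9,1)$ on $\R^{16}$; and $\mathsf E_{6(-26)}$ on $\R^{27}$.

\textup{(b)} $\D(U)=\C$: the simple spherical modules of simple complex groups; $\SU(p,q)$ on $\C^{p+q}$ with $p+q\ge3$; $\Spin(7,1)$ and $\Spin(5,3)$ on $\C^8$.

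\textup{(c)} $\D(U)=\HH$: the standard modules of $\SL_n(\HH)$, $\Sp(p,q)$, and $\SO^*(2n)$; $\Spin(6,1)$ and $\Spin(5,2)$ on $\HH^4$.
\end{proposition}

\begin{proof}
Let $W$ be a simple summand of $U_\C$.

(a) If $F$ is complex, then $W=E\otimes\overline E$. By Theorem~\ref{thm_SK}(a), $E$ is a standard module of $\SL_n$, so $W$ is spherical. It remains to consider the non-spherical modules of simple groups in Theorem~\ref{thm_SK}(a), for those forms that are not quasi-split and for which $W$ has real type. These forms are the ones in rows 9 and~10, together with $\Spin(11,3)$, $\SO^*(12)$, and $\mathsf E_{7(-25)}$. Put $H=F\times\R_{>0}$.

For $\Spin(11,3)$ we have $\dim P=62<64$. For the last two groups $K=K'\U(1)$, and $U\simeq\C\oplus\wedge^2\C^6$ or $\C\oplus\C^{27}$. Here $K'$ has $2+4$ independent invariants. Hence $\coh U\ge5>4=\rk H$, and $U$ is not spherical.

In rows 9 and~10 the algebra $\C[U]^{MN}$ contains the quartic invariant and the squared norm of the lowest weight component. So $r(U)\ge2$. For $\SU(5,1)$ and $\Spin(10,1)$, the group $K$ acts as $\U(5)$ on $\wedge^2\C^5$ and as $\Spin(10)$ on $\C^{16}$, respectively. Thus $\coh U=2$, and Proposition~\ref{prop_K} applies. Enlargement then gives $\Spin(10,2)$.

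For $\Spin(9,2)$, the group $K=\Spin(9)\SO(2)$ acts on $\R^{16}\oplus\R^{16}$. The stabilizer in $\Spin(9)$ of a nonzero vector is $\Spin(7)$, which splits $\R^{16}$ as $\R\oplus\R^7\oplus\R^8$. By (T2), $\Spin(9)$ has cohomogeneity $4$, so $\coh U=3$. The space $\mathrm S^2U^*$ contains $\R^{9,2}$ and $\wedge^2\R^{9,2}$. The squares of their highest vectors and the quartic invariant are $MN$-invariant and have independent weights. Hence $r(U)=3$, and $U$ is spherical.

(b) Here $F_\C$ has an open orbit in $\PP(W)\times\PP(\overline W)$. Let $F$ be complex. If $W$ is holomorphic or antiholomorphic, we obtain the complex spherical modules. Otherwise Theorem~\ref{thm_SK}(a) gives $F=\SL_m(\C)$ and $\dim_\C W\ge m^2$. This is impossible, since $2m^2-2>m^2+m-2=\dim P$.

Let $F_\C$ be simple. If $\overline W\simeq W^*$, then every equivariant projection $\pi$ of $\mathrm S^2W$ gives an invariant $\langle\pi(w^2),\xi^2\rangle/\langle w,\xi\rangle^2$. So $\mathrm S^2W$ is simple. The closed orbit in $\PP(W)$ is cut out by quadrics, hence equals $\PP(W)$. As $W\not\simeq W^*$, we obtain $\SU(p,q)$. If $\overline W\not\simeq W^*$, then $F_\C$ has type $\mathsf D_{2n}$, and $W$ is a half-spin module of $\Spin_8$ or $\Spin_{12}$. The second case is excluded by $\dim P\le56<62$. The modules listed are absolutely spherical by Theorem~\ref{thm_KBRL}.

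(c) Now $F_\C$ is simple and $\PP(U)_\C=\Gr_2(W)$. Theorem~\ref{thm_SK}(b) leaves the modules listed and the module $\HH^8$ of $\Spin(7,3)$. For the latter, $\dim P=27<28$. For the former, $\Gr_2(W)$ is $F_\C$-spherical by \cite[Theorem~1.7]{AP1}.
\end{proof}

\subsection{Simple $2$-spherical modules}

\begin{lemma}\label{lem_basic2}
Let $F$ be noncompact and let $U$ be a basic module that is $2$-spherical over $\D(U)$. Then $U$ is the standard module of $\SL_n(\D)$, $\Sp_{2n}(\R)$, $\Sp_{2n}(\C)$, or $\Sp(1,1)$, or it is the module $\R^{16}$ of $\Spin(9,1)$. The last module is $2$-spherical, and the generic stabilizer of the minimal parabolic subgroup in $U^2$ is compact.
\end{lemma}

\begin{proof}
We first prove the following.

($*$) \textit{Let $h$ be a nondegenerate, isotropic, non-alternating form on $\D^n$ that is symmetric, Hermitian, or skew-Hermitian. If $n\ge3$, then $\D^n$ is not $2$-spherical for the similitude group of $h$.}

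Indeed, $P$ fixes an isotropic line $e\D$. A generic point of $F_2(\D^n)$ has an adapted orthogonal basis $v_1,v_2$. The function
\[
\frac{|h(e,v_2)|^2\,|h(v_1,v_1)|}{|h(e,v_1)|^2\,|h(v_2,v_2)|}
\]
is $P$-invariant. It is nonconstant because $\dim v_1^\perp\ge2$.

By enlargement, ($*$) excludes $\SO(p,q)$, $\SU(p,q)$, $\SO^*(2n)$, and $\Sp(p,q)$ with $p+q\ge3$. It also excludes the spin modules of $\Spin(p,q)$ with $p+q=7,8,9$. For the remaining quasi-split groups, Theorem~\ref{thm_KBRL} gives only $\SL_n$ and $\Sp_{2n}$. By Proposition~\ref{prop_basic} and Theorem~\ref{thm_SK}(b), only two modules still have to be excluded: the Jordan algebras $J$ of Hermitian $3\times3$ matrices over the quaternions and over the octonions.

A generic plane in $J$ has a basis $x,1+y$ with $x,y$ traceless and orthogonal and $|x|=1$. The functions $(\det x)^2$, $|y|^2$, $\det y$ are independent $K$-invariants, while $\rk F=2$. So even $\Gr_2(J)$ is not spherical.

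For $\Spin(9,1)\times\GL_2(\R)$ the slice in $U^2$ is $\R^7\oplus\R^8$ with $L=\Spin(7)\times\R_{>0}^2$, and the two weights are independent. The last assertion now follows from (T2).
\end{proof}

\begin{lemma}\label{lem_three}
At most two noncompact simple factors act nontrivially on a simple spherical module.
\end{lemma}

\begin{proof}
Suppose that there are three. In each of them choose a simple root $\alpha_i$ not orthogonal to the lowest weight $\lambda$. The weights $\lambda+\sum n_i\alpha_i$ define a quotient $P$-module. It is a spherical module for the Levi subgroup with simple roots $\alpha_1,\alpha_2,\alpha_3$, whose image has rank~$4$. The slice contains the four weight spaces with weights $\lambda+\alpha_i+\alpha_j$ ($i<j$) and $\lambda+\alpha_1+\alpha_2+\alpha_3$. This contradicts~\eqref{count}.
\end{proof}

\begin{proposition}\label{prop_two}
A saturated simple $\D$-module $V$ is $2$-spherical if and only if it is of linear type or occurs in Table~\textup{\ref{tab_two}}. The last column of the table gives all $m$ for which $V$ is $m$-spherical.
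\end{proposition}

\begin{proof}
If $H'$ is compact, use (T1) and (T2). Otherwise Lemma~\ref{lem_three}, applied to $V^2$, shows that $H$ has exactly one noncompact simple factor $F$. Write $V=U\otimes_{\D_1}T$, where $U$ is a simple $F$-module, $\D_1=\D(U)$, and $T$ is a $(\D_1,\D)$-bimodule.

Enlarge $F$ to $\GL_{\D_1}(U)$ and truncate it to $\GL_2(\D_1)$. Then $V^2$ has four weight spaces isomorphic to $T$, and $\dim A_x=2$. The slice contains summands of dimensions $\dim T$, $\dim T-\dim\D_1$, and $\dim T-\dim\D$. By~\eqref{count} one of them vanishes. So $T$ is the larger of the algebras $\D_1,\D$, and by saturation $H=F\cdot(\operatorname{Aut}T)^0$. Moreover, $V^2\simeq U^m$ as an $F$-module, with $m\ge2$. By enlargement, $U$ is as in Lemma~\ref{lem_basic2}.

If $\D_1=\D$, we obtain linear type, $\Sp(1,1)$, and $\Spin(9,1)$. For the last group $\dim\Gr_3(V)=39>37=\dim P$.

If $\D_1\supsetneq\D$, then $V$ is $U$ with restricted scalars. The group $\Sp(1,1)$ is excluded by ($*$), so rows 5--7 remain. These modules are not $3$-spherical. Indeed, enlarge and truncate to $\GL_2(\D_1)$. For $(\D_1,\D)=(\C,\R),(\HH,\R),(\HH,\C)$ the pair $(\dim F_3(V),\dim P)$ then equals $(6,5)$, $(18,14)$, $(12,11)$, respectively.

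If $\D_1\subsetneq\D$, then $V^2=U\otimes_{\D_1}\D^2$. Hence the $\D_1$-module $\D^2$ is $(\dim U)$-spherical. By the previous paragraph $\dim_{\D_1}U=2$. This gives row~8 and the groups $\GL_2(\C)$ and $\SO^*(4)=\SL_2(\R)\Sp(1)$ in row~9.

In rows 8 and~9, $\PP(V)$ is the sphere of isotropic lines in the Minkowski space $\Herm_2(\D)$. The group acts as $\SO(p,1)\times\SO(q)$ with $q\ge1$. An open $P$-orbit is the product of the hyperbolic $p$-space and a component of $S^{q-1}$. So these modules are $m$-spherical for all $m$. We also record that
\begin{equation}\label{cpt}
\text{the generic $P$-stabilizer in $\PP(V)$ is compact modulo scalars.}
\end{equation}
For $V$ in rows 6 and~7, the module $V^2$ equals $V_0^n$ with $V_0$ in row~9. Hence $V$ is $2$-spherical. Row~5 is $2$-spherical by Theorem~\ref{thm_KBRL}, and so is linear type.
\end{proof}

\subsection{The case of a simple module}\label{ss_simple}
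Let $V$ be simple, saturated, and spherical. If $H'$ is compact, then $K$ is transitive on a sphere. All saturated modules of this kind are absolutely spherical.

Otherwise choose a noncompact simple factor $F$ and write $V=U\otimes_\D U'$, where $U$ is a simple $F$-module and $\D=\D(U)$. Here $U'$ is a saturated simple $\D$-module of the complementary factor. By enlargement and truncation, $U$ is basic. If $\dim U'=1$, then Proposition~\ref{prop_basic} gives rows 7--10 of Table~\ref{tab_mod} and absolutely spherical modules.

Let $\dim U'\ge2$. By enlargement, $U$ is $(\dim U')$-spherical and $U'$ is $(\dim U)$-spherical. We go through the list in Lemma~\ref{lem_basic2}, assuming that $H$ is not quasi-split.

\textit{Case} 1. $F=\SL_m(\D)$. Then $V$ is spherical exactly when $U'$ is $m$-spherical. Proposition~\ref{prop_two} gives rows 1--6 of Table~\ref{tab_mod}. It also gives the modules in which the group of $U'$ is $\GL_n(\HH)$, $\U(2)$, $\Sp(2)$, or $\Sp(1,1)$, acting over its own algebra. These are absolutely spherical.

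\textit{Case} 2. $F=\Sp_{2n}(\D)$, $n\ge2$. As $U'$ is $4$-spherical, its group is $\U_a(\D)$. For $a=2$ the module is absolutely spherical. Let $a\ge3$, and let $e_1,e_2$ span the $P$-stable isotropic plane for the symplectic form $\omega$ on $U$. For $\varphi\in V=\Hom(\D^a,U)$ put
\[
\Omega=\varphi^*\omega,\qquad \Xi=\omega(e_1,\varphi(\cdot))\wedge\omega(e_2,\varphi(\cdot)).
\]
The angle between the $\D$-lines spanned by $\Omega$ and $\Xi$ is a nonconstant $P$-invariant. So $V$ is not spherical.

\textit{Case} 3. $F=\Sp(1,1)$. The group $\GL_m(\HH)$ on $U'$ was treated in Case~1. The groups $\Sp(a)$ and $\Sp(1,1)$ are excluded by Theorem~\ref{thm_SK}(a). For $\GL_2(\C)$ and $\SO^*(4)$, take the other noncompact factor as $F$. The module of $\Sp(1,1)$ would then be $2$-spherical over $\C$ or $\R$, contrary to Proposition~\ref{prop_two}.

\textit{Case} 4. $F=\Spin(9,1)$. Then $\dim U'=2$. The group $\GL_2(\R)$ gives row~4. The group $\SO(2)$ is impossible, since $M^0=\Spin(8)\SO(2)$ is not transitive on the sphere in the lowest weight space $\R^8\otimes\R^2$.

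\subsection{The case of a nonsimple module}
Suppose that a large simple factor $F$ acts nontrivially on two simple summands $V_1,V_2$ of a spherical module. We then say that $F$ \textit{links} them. Let $U_i\subset V_i$ be simple $F$-submodules. By enlargement and truncation, both $V_1\times\PP(U_2)$ and $\PP(U_1)\times\PP(U_2)$ are spherical.

\begin{lemma}\label{lem_pair}
Suppose that $F$ is not quasi-split and $\PP(U_1)\times\PP(U_2)$ is $F$-spherical. Up to order and automorphisms, one of the following holds:

\textup{(a)} $F=\SL_n(\HH)$, and each $U_i$ is the standard module or its dual;

\textup{(b)} $F=\Spin(n)$ with $n=6,7,8$, $U_1=\R^n$, and $U_2$ is a \textup(half-\textup)spin module.
\end{lemma}

\begin{proof}
Both modules occur in Proposition~\ref{prop_basic}. If $U_1\simeq U_2$ carries an invariant non-alternating form $h$, then $|h(x,y)|^2/|h(x,x)h(y,y)|$ is a nonconstant invariant. We discard such pairs.

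If $F$ is compact, there remain the vector and spin modules of $\Spin(n)$, $5\le n\le9$. For $n=5,9$ the stabilizer $\Spin(n-1)$ is reducible on the spin module. This gives (b).

Let $\rk F=1$. Take the slice of $U_1\oplus U_2$ at a lowest vector $x\in U_1$, each summand carrying the group $\GL_1(\D(U_i))$. Then $\dim A_x=2$. By~\eqref{count}, $U_2$ has exactly two weights and $\fr hx=U_1$. By symmetry $U_1$ also has two weights. So $F$ has just one positive root, that is, $F=\Spin(n,1)$ with $n\ge4$, and $\dim U_i=2(n-1)$. Proposition~\ref{prop_basic} leaves $n=5$, which is case (a), and $n=9$. For $n=9$ the group $M_x^0=\Spin(7)$ fixes a nonzero vector in one of the two $8$-dimensional weight spaces of $U_2$. This contradicts~\eqref{count}.

Let $\rk F\ge2$. For $\Spin(5,2)$, $\Spin(6,2)$, $\Spin(9,2)$ we have $\dim P=13,18,39$. A product involving a spin module has dimension at least $18,19,41$, respectively. Two spin modules of $\Spin(10,2)$ are excluded by $62>48$. Apart from (a), three cases remain. In each of them the slice at a lowest vector of $U_1$ contains a pair that is excluded by induction on the rank.
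\begin{itemize}
\item For $\Spin(10,2)$ with $U_1=\R^{12}$ and $U_2=\R^{32}$, it contains two spin modules of $\Spin(9,1)$.
\item For $\mathsf E_{6(-26)}$, it contains two vector modules of $\Spin(9,1)$.
\item For $\SL_n(\HH)$ with $U_1$ a space of (skew-)Hermitian matrices, it contains the analogous module of $\SL_{n-1}(\HH)$ and a nontrivial module coming from $U_2$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem_isol}
Let $V_1=U\otimes_\D U'$ be as in \S\,\textup{\ref{ss_simple}}, with $\dim U'\ge2$. Suppose that its group is not quasi-split and is not $\GL_n(\HH)\times\GL_m(\HH)$. Then no noncompact factor $F$ links $V_1$ with another summand of a spherical module.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_pair}, $F$ is neither $\Sp(1,1)$ nor $\Spin(9,1)$. Suppose that $F=\Sp_{2n}(\C)$ with $n\ge2$, so that the other factor is $\U(2)$. Theorem~\ref{thm_KBRL} gives $U_2=\C^{2n}$, and we enlarge $F$ to $\SL_{2n}(\C)$. Thus we may assume that $F=\SL_m(\D)$ and $V_1=\Hom(\D^m,U')$, with $U'$ in one of rows 1--4, 6, 7, 9 of Table~\ref{tab_two}.

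Let $S$ be the connected stabilizer in $P$ of a generic $\varphi\in V_1$, and put $k=\min(m,\dim U')\ge2$. Then $S$ preserves the decomposition $\D^m=\D^k\oplus\ker\varphi$. Its action on $\D^k$ is compact modulo scalars. This is clear for rows 1--3. It follows from Lemma~\ref{lem_basic2} for row~4, and from~\eqref{cpt} for rows 6, 7, and~9. So, up to conjugation and scalars, $S$ acts on $\D^m$ by matrices
\[
\operatorname{diag}(u_1,u_2,g),\qquad |u_1|=|u_2|=1,\quad g\in\GL_{m-2}(\D)\text{ triangular}.
\]
Restrict $U_2$ to the Levi subgroup with blocks of sizes $2$ and $m-2$. Choose a simple $\D(U_2)$-submodule on which $\SL_2(\D)$ acts nontrivially, and pass to its lowest weight space for the second block. On this quotient $S$ acts by similarities. It preserves each weight space of $\SL_2(\D)$, and there are at least two of these. The ratio of the norms of two components is a nonconstant $S$-invariant on $\PP(U_2)$. Hence $V_1\times\PP(U_2)$ is not spherical.
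\end{proof}

Now let $V$ be nonsimple, saturated, indecomposable, and spherical, and let $H$ be not quasi-split. The graph of links between the summands is connected. Choose a summand $V_1$ whose group is not quasi-split, and a factor $F$ linking it with another summand.

\textit{Case} 1. $F$ is compact. By \S\,\ref{ss_simple}, every summand on which $F$ acts is of the form $U_i^{m_i}$, with group $F\times\GL_{m_i}(\D(U_i))$. By Lemma~\ref{lem_isol} there are no other summands. So $V$ is spherical exactly when $F$ is transitive on $\prod F_{m_i}(U_i)$. We apply Lemma~\ref{lem_pair}(b).

For $n=6,7,8$, the connected stabilizer of a point of $\PP(\R^n)$ acts on the spin module as $\Sp(2)$, $\SU(4)$, $\Spin(7)$. The connected stabilizer of a point of $\PP(U_2)$ acts on $\R^n$ as $\U(3)$, $\mathsf G_2$, $\Spin(7)$. For $n=8$, the connected stabilizer of a point of $F_2(\R^8)$ acts on the spin module as $\SU(4)$, so $\min(m_1,m_2)=1$. By (T1) and (T2), transitivity for two summands holds exactly in rows 11--13 and for the absolutely spherical module $\R^8_+\oplus\R^8_-$. Three summands could only involve the three $8$-dimensional modules of $\Spin(8)$. This is impossible, as $\mathsf G_2$ is not transitive on $\PP(\R^8)$.

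\textit{Case} 2. $F$ is noncompact. By Lemma~\ref{lem_isol}, the group of $V_1$ is $F\times\GL_1(\D)$ or $\GL_n(\HH)\times\GL_m(\HH)$. In either case $F$ is not quasi-split; for $\D=\HH$ see Proposition~\ref{prop_basic}(c). Lemmas~\ref{lem_pair} and~\ref{lem_isol} now show that $V_1$ and its neighbors have the form $\HH^n\otimes_\HH\HH^m$. By connectedness, so do all summands. Thus $V$ is given by a connected graph whose vertices are groups $\GL_n(\HH)$ and whose edges are the summands. The vertices with $n=1$ are ends.

Suppose that there are at least three edges. Choose three forming a connected subgraph, and split vertices so that they form a tree. This enlarges the group. By Lemma~\ref{lem_double} and Theorem~\ref{thm_KBRL}, the resulting module is not spherical. The same two results show that a path with two edges is spherical exactly in the case of row~14. For a double edge, splitting either vertex shows that both vertices have $n=2$. But then $\dim V=32>24=\dim P$.

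This proves Theorem~\ref{thm_mod}. Applying it to $V^2$, we obtain the following.

\begin{corollary}\label{cor_red}
A nonsimple saturated $2$-spherical $\D$-module is the product of two modules of linear type.
\end{corollary}

\begin{proof}
The module $V^2$ is saturated, and $\SL_2(\D)$ links all its summands. For $\D=\HH$ we are in row~14. For $\D=\R,\C$ the module is absolutely spherical. In its complexification, each indecomposable component is of the form $(W_1\otimes\C^2)\oplus(\C^2\otimes W_2)$ from Theorem~\ref{thm_KBRL}. For $\D=\R$ there is one component, and both $W_i$ have real type. For $\D=\C$ there are two components, which are conjugate to each other.
\end{proof}

\section{Proof of Theorem~\ref{thm_flag}}\label{s_flag}

We use Corollary~\ref{cor_order} throughout. If $\Fl_{\mathbf a}(V)$ is spherical, then so is $\PP(V)$. So is $\Gr_2(V)$ when $n\ge4$, and so is $F_2(V)$ when $s\ge3$. For $\D\ne\C$ we may discard quasi-split groups, and for $\D=\C$ complex ones.

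\subsection{The modules in Table~\ref{tab_two}}\label{ss_A}
Rows 1--3 are settled by (T1) and (T2). In rows 4 and~6 the variety $\Gr_3(V)$ is not spherical. For row~4 we saw this above. For row~6, truncation to $\GL_2(\HH)$ gives $\dim\Gr_3(\R^8)=15>14=\dim P$. This yields rows 1--3 of Table~\ref{tab_flag}. Row~5 of Table~\ref{tab_two} is quasi-split, and rows 8 and~9 have $n=2$.

There remains $\GL_m(\HH)\subset\GL_{2m}(\C)$. Since $V$ is not $3$-spherical, we have $s\le3$. Let $m\ge3$. By Lemma~\ref{lem_double}, sphericity for $\mathbf a=(2m-4,2,2)$ is equivalent to that of the $\GL_m(\C)$-variety $F_2(\C^m)\times F_2(\C^m)$. This fails by Theorem~\ref{thm_KBRL}. So $s=3$ forces $a_3=1$.

Conversely, consider the flags $\ell\subset E\subset\C^{2m}$ with $\dim\ell=1$ and $\dim E=j\le m$. Up to permutation they give all types $(a_1,a_2,1)$. A generic $E$ spans a quaternionic subspace $\HH^j$, on which its stabilizer in $P$ induces a minimal parabolic subgroup of $\GL_j(\HH)$. So it suffices to show that $\GL(E)$ has an open orbit in $\PP(E)\times F_j(\HH^j)$.

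The group $\GL(E)$ is the centralizer of the $\HH$-linear operator $J$ that acts on $E$ as multiplication by $i$. Put $t=\lfloor j/2\rfloor$ and decompose $\HH^j$ into lines
\[
\lambda_1,\ \ldots,\ \lambda_t,\ \lambda_0,\ J\lambda_t,\ \ldots,\ J\lambda_1,
\]
where the $J$-stable line $\lambda_0$ is present only for odd $j$. The operator $J$ takes the resulting flag to the opposite one. Hence the stabilizer of this flag in $\GL(E)$ is $\GL_1(\HH)^t$, multiplied by $\C^\times$ for odd $j$. Its dimension is $2j=\dim\GL(E)-\dim F_j(\HH^j)$, so the orbit of the flag is open. The stabilizer has an open orbit in $E$, which is $\HH^t$ or $\HH^t\oplus\C$. This proves row~5 of Table~\ref{tab_flag}.

By Proposition~\ref{prop_two} and Corollary~\ref{cor_red}, the classification for $s\ge3$ is now complete. In the rest of the proof we consider $\Gr_k(V)$ with $2\le k\le n/2$.

\subsection{Grassmannians of simple modules}
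Let $\Gr_2(V)$ be spherical. If $H'$ is compact, use (T1) and \S\,\ref{ss_A}. Otherwise choose a noncompact simple factor $F$ and write $V=U\otimes_{\D_1}T^b$. Here $U$ is basic, $\D_1=\D(U)$, and $T$ is a simple $(\D_1,\D)$-bimodule. Put $\D_2=\End T$.

Suppose that $b\ge2$. Enlarge and truncate to $\GL_2(\D_1)\times\GL_2(\D_2)$. The dimensions are as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$(\D_1,\D)$ & $(\C,\R)$ & $(\HH,\R)$ & $(\R,\C)$ & $(\HH,\C)$ & $(\R,\HH)$ & $(\C,\HH)$ & $(\HH,\HH)$\\ \hline
$\dim\Gr_2(V)$ & 12 & 28 & 8 & 24 & 16 & 16 & 16\\ \hline
$\dim P$ & 9 & 22 & 6 & 15 & 13 & 9 & 13\\ \hline
\end{tabular}
\end{center}
Hence $\D_1=\D\ne\HH$. Applying \cite[Theorem~1.7]{AP1} to the enlarged group, we obtain $\dim U=b=2$. A dimension count then gives $H'=\SL_2(\D)\times\SL_2(\D)$, and the action is of complex origin.

Now let $b=1$, so that $H=F\cdot\GL_1(\D_2)$. We go through Proposition~\ref{prop_basic}.

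\textit{Case} 1. $\D_1=\D$. For $\D=\R$, Theorem~\ref{thm_SK}(b) and the proof of Lemma~\ref{lem_basic2} leave $\Spin(9,1)$ and $\SO(p,q)$. The second group is absolutely spherical on all Grassmannians. For $\D=\C$, the groups $\Spin(7,1)$ and $\Spin(5,3)$ are excluded by $\dim P\le22<24$, and $\SU(p,q)$ remains. For $\D=\HH$, the classical groups are absolutely spherical on all Grassmannians. The groups $\Spin(6,1)$ and $\Spin(5,2)$ are excluded, since by (T2) their complexification has no open orbit in $\Gr_4(\C^8)$.

\textit{Case} 2. $\D_1\supsetneq\D$. The group $\Spin(7,1)$ is excluded by $\dim P=23<28$. Apart from $\SL_m(\HH)$, every group that is not quasi-split preserves a Hermitian or skew-Hermitian $\D_1$-valued form $h$. The Gram matrices of bases of $\D$-planes fill an open set of $2\times2$ matrices of the same kind. Such a matrix has two components: the symmetric and the alternating one for $\D=\R$, and the sesquilinear and the bilinear one for $\D=\C$. Each component carries a nonconstant semi-invariant of $\GL_2(\D)\times\GL_1(\D_2)$. This is the absolute value of the determinant, or of the sum of three determinants if the component takes values in $\operatorname{Im}\HH$. The ratio of the two is a nonconstant $H$-invariant on $\Gr_2(V)$. Only $\SL_m(\HH)$ remains.

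\textit{Case} 3. $\D_1\subsetneq\D$. Since $\PP(V)$ is spherical, $U$ is as in Lemma~\ref{lem_basic2}. For $(\D_1,\D)=(\C,\HH)$ the group is therefore quasi-split. For $(\R,\HH)$, enlarging $F$ and truncating to $\GL_4(\R)$ gives $\dim P=12<16$. Let $(\D_1,\D)=(\R,\C)$. The group $\Spin(9,1)$ is excluded by Case~4 of \S\,\ref{ss_simple}. The group $\Sp_{2m}(\R)$ preserves both a bilinear and a Hermitian form, and is excluded as in Case~2. Only $\SL_n(\R)$ remains.

The groups that remain and were not treated in \S\,\ref{ss_A} are those in row~4 of Table~\ref{tab_flag}. For them, the complexification of $\Gr_k(V)$ is a product of two Grassmannians of $\SL_n$. This product is spherical~\cite{MWZ}.

\subsection{Grassmannians of nonsimple modules}

\begin{lemma}\label{lem_sum}
Let $V=V_1\oplus V_2$, $H=\GL(V_1)\times H_2$, $n_i=\dim V_i\ge1$, and $k\le n/2$. If $n_1\ge k-1$, then $\Gr_k(V)$ is spherical exactly when $V_2$ is $k$-spherical. If $n_1<k$, then it is spherical exactly when the variety of flags of type $(k-n_1,1,\ldots,1,n_2-k)$ in $V_2$ is spherical.
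\end{lemma}

\begin{proof}
The group $P_1\times\GL_k(\D)$ has an open orbit in $V_1^k$. The stabilizer projects onto the parabolic subgroup $R\subset\GL_k(\D)$ that preserves a chain of subspaces of codimensions $1,\ldots,\min(k,n_1)$. So the condition is that $P_2\times R$ have an open orbit in $V_2^k$.
\end{proof}

Let $V$ be nonsimple and $\Gr_2(V)$ spherical. By enlargement and Lemma~\ref{lem_sum}, every proper submodule of $V$ is $2$-spherical. If there are at least three simple summands, then Corollary~\ref{cor_red} shows that $V$ is a product of modules of linear type. For such products we are in case (1) or (2) of the theorem. So let $V=V_1\oplus V_2$, where each $V_i$ is of linear type or occurs in Table~\ref{tab_two}. Let $H_i$ be the image of $H$ in $\GL(V_i)$.

\textit{Step} 1. One of the summands is of linear type. Suppose not, and enlarge $H$ to $H_1\times H_2$. To a generic $\varphi_i\in V_i^2$ we attach a nonscalar orthogonal involution $\sigma_i$ of the Minkowski space $\Herm_2(\D)$. The assignment will be $P_i$-invariant and $\GL_2(\D)$-equivariant.

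In rows 1--7 of Table~\ref{tab_two}, the lowest weight space of $V_i$ is a quotient of $\D$-dimension at least $2$ on which $P_i$ acts by similarities. Pull its Hermitian form back to $\D^2$, and let $\sigma_i$ be the reflection in this vector. In rows 8 and~9, the group preserves a proper orthogonal decomposition of the Minkowski space of $V_i$. We transport the corresponding involution by $\varphi_i$.

The traceless self-adjoint operators on $\Herm_2(\D)$ form a nontrivial simple $\SL_2(\D)$-module. Hence $\operatorname{tr}(\sigma_1\sigma_2)$ is a nonconstant $P$-invariant function on $\Gr_2(V)$, a contradiction. We may thus assume that $V_1$ is of linear type.

\textit{Step} 2. We may assume that $H=H_1\times H_2$. Suppose that a large factor acts on both summands. No module in Table~\ref{tab_two} has a factor $\SL_m(\D)$ or $\Sp_{2m}(\D)$ for its own $\D$. So $V_2$ is also of linear type. Discarding the actions of complex origin and enlarging the factor to $\SL_m(\D)$, we are left with $\D=\C,\HH$ and two possibilities.

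First, $V_2$ may be isomorphic to $V_1$ as a real module. Truncation to $m=2$ then gives $\dim\Gr_2(V)=8$ or $16$, against $\dim P=6$ or $12$. Second, there may be an invariant sesquilinear pairing between $V_1$ and $V_2$. A basis of a plane then gives an arbitrary $2\times2$ matrix $B$. The conjugacy class of $B^{-1}\overline B{}^\top$, taken up to a central scalar, is a nonconstant invariant. So neither possibility occurs.

\textit{Step} 3. Let $V_1$ be of linear type and let $V_2$ occur in Table~\ref{tab_two}.

Suppose that $H_1=\GL(V_1)$. We combine Lemma~\ref{lem_sum} with \S\,\ref{ss_A}. The value $k=2$ is always admissible. For rows 1, 8, and~9 of Table~\ref{tab_two} all $k$ are admissible. For rows 2, 4, and~6 only $k=2$ is, and for row~3 exactly the values $k\le3$ are. For row~7, all $k$ are admissible if $n_1=1$, and only $k=2$ is if $n_1\ge2$. Row~5 is quasi-split. This gives rows 7--9 of Table~\ref{tab_flag} and part of row~6.

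Suppose that $H_1'=\Sp_{2m}(\D)$ with $m\ge2$. By \cite[Proposition~4.14]{AP1} and its proof, the stabilizer in $P_1$ of a generic plane induces a Borel subgroup of $\GL_2(\D)$ on it. So for $k=2$ the condition is again that $V_2$ be $2$-spherical. This completes row~6.

Finally, let $k=3$. A generic $\varphi_1\in V_1^3$ determines two distinct lines in $\D^3$, both invariant under the action of $P_1$ on $\varphi_1$. One is the kernel of the pulled-back symplectic form. The other is the preimage of the $P_1$-stable subspace of codimension~$2$. Taking their images under $\varphi_2$, we see that $\PP(V_2)\times\PP(V_2)$ would be spherical. In rows 1--7 of Table~\ref{tab_two} this is prevented by the angle between two lines in the lowest weight space. In row~8 it is prevented by dimension. So no $k\ge3$ is admissible, and Theorem~\ref{thm_flag} is proved.\qed

\end{document}
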